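\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\Z{\mathbb{Z}}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{definition}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theor]{Remark}

\title{A short proof of the BMR conjecture for $G_{20}$ and $G_{21}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, without any computer calculation, that the generic Hecke algebras
of the complex reflection groups $G_{20}$ and $G_{21}$ are free of the
expected rank over their integral rings of definition. We write each algebra
as the cokernel of a square matrix, whose entries never have to be computed.
The argument also applies to $G_{17}$, $G_{18}$ and $G_{19}$.
\end{abstract}

\maketitle

\section{Introduction}

The freeness conjecture of Brou\'e, Malle and Rouquier \cite{BMR} asserts
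that the generic Hecke algebra $H$ of a complex reflection group $W$ is free
of rank $|W|$ over its ring of parameters $R$. It is now a theorem,
established by many authors along the Shephard--Todd classification; see
\cite[\S 2.2]{CCPP} for its history.

The last five cases to be settled were the groups $G_{17},\dots,G_{21}$, of
rank 2. Marin \cite{M} treated $G_{20}$ and $G_{21}$ by finding systems of 36
and 30 rewriting rules, with which a computer fills in the multiplication
tables on 360 and 720 words. Tsuchioka \cite{T} treated the other three by
machine-generated rewriting systems, a method that applies to all exceptional
groups of rank 2. Recently Chavli, Chlouveraki, Pfeiffer and Psaromiligkos
\cite{CCPP} reproved the conjecture for all exceptional groups, by an
automated completion of coset tables. Over a field of characteristic zero
there is a conceptual proof in rank 2, explained in \cite{E}. It combines a
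finiteness theorem of Etingof and Rains \cite{ER} with a theorem of Losev
\cite{Lo}, which rests on the Riemann--Hilbert correspondence, and it does not
give the statement over $\Z$.

Here we prove Marin's theorem, over $\Z$, by hand. We show that $H$ has a
presentation with as many relations as generators, as a module over
$R[Z^{\pm1}]$, where $Z$ acts through a central element of the braid group.
This forces $H$ to be projective over $R$. The only computation is the
construction of one module of rank 12. Apart from the presentations of the
groups and textbook commutative algebra, we use only Swan's theorem that
finitely generated projective $R$-modules are free. The proof in \cite{M}
depends on that theorem too, through \cite[Proposition 2.5]{M26}. Unlike the
computer proofs, ours does not exhibit a basis.

Several ingredients come from earlier work. Viewing $H$ as a deformation of
the group algebra of the icosahedral group over $R[Z^{\pm1}]$, and taking
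determinants to see that $Z$ is integral, are ideas of Etingof and Rains
\cite[\S 6]{ER}. They were worked out over $\Z$ in \cite[\S 2]{M26}, where
the reduction from freeness to flatness also appears. Our module of rank 12 is
built by a small coset enumeration, in the spirit of \cite{MP}. What is new,
to our knowledge, is the square presentation (Proposition \ref{prop:square})
and its use to obtain flatness.

Section 2 states the theorem and reduces it to the existence of a square
presentation. Section 3 constructs such a presentation for a family of
algebras defined over any commutative ring. Sections 4 and 5 check that the
Hecke algebras of $G_{20}$ and $G_{21}$ belong to this family.

\section{Definitions and preliminaries}

Consider a finite complex reflection group $W$ with braid group $B$. We
follow \cite{BMR,M} for the notions of distinguished reflection and of braided
reflection. For each conjugacy class of distinguished reflections $r$, of
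order $o(r)$, choose indeterminates $a_{r,0},\dots,a_{r,o(r)-1}$, and put
$R=\Z[a_{r,i},a_{r,0}^{-1}]$.

\begin{definition}
The generic Hecke algebra $H$ is obtained from $RB$ by requiring every braided
reflection associated to $r$ to be a root of the Hecke polynomial
$X^{o(r)}-\sum_{i<o(r)}a_{r,i}X^i$.
\end{definition}

The group $B$ is generated by braided reflections $\sigma$, and $W$ is its
quotient by the relations $\sigma^{o(r)}=1$. For our two groups, $B$ has the
following presentation by braided reflections $\sigma_1,\sigma_2$, and every
braided reflection is conjugate to $\sigma_1$ or $\sigma_2$ (see
\cite{Ba,BMR}).
$$
\begin{array}{|c|c|c|}
\hline
W & \text{defining relation of } B & \text{orders of } \sigma_1,\sigma_2 \text{ in } W\\
\hline
G_{20} & \sigma_1\sigma_2\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\sigma_1\sigma_2 & 3,\ 3\\
G_{21} & (\sigma_1\sigma_2)^5=(\sigma_2\sigma_1)^5 & 2,\ 3\\
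\hline
\end{array}
$$

\begin{theor}[Marin \cite{M}]\label{theo:main}
For $W=G_{20}$ and for $W=G_{21}$, the $R$-module $H$ is free of rank $|W|$.
\end{theor}

We shall use Swan's extension of the Quillen--Suslin theorem (\cite{Sw}, see
also \cite[Ch.~V]{La}): \emph{every finitely generated projective module over
$\Z[x_1,\dots,x_m,y_1^{\pm1},\dots,y_n^{\pm1}]$ is free.}

Say that a module over a commutative ring $S$ has a \emph{square presentation}
if it is isomorphic to the cokernel of an endomorphism of $S^n$, for some
finite $n$. The following criterion holds for every $W$.

\begin{prop}\label{prop:crit}
Let $z$ be a central element of $B$, and make $H$ an algebra over the Laurent
polynomial ring $S=R[Z^{\pm1}]$ by $Z\mapsto z$. If the $S$-module $H$ has a
square presentation, then $H$ is a free $R$-module of rank $|W|$.
\end{prop}

\begin{proof}
Let $H$ be the cokernel of $D:S^n\to S^n$, and let $\delta=\det D$.

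We first show that $S/(\delta)$ is a finitely generated $R$-module. As $S$ is
noetherian, $S/(\delta)$ has a finite filtration with quotients
$S/\mathfrak p$, where $\mathfrak p$ is a prime containing $\delta$. So it
suffices to treat such an $S/\mathfrak p$. Let $K$ be an algebraic closure of
its field of fractions. The matrix $D$ is singular over $K$, so $H\otimes_SK$
has finite dimension $d\geq1$. The group $B$ acts on this space by left
multiplication. A braided reflection and its inverse are both annihilated by
monic polynomials over $R$. Hence their eigenvalues, and so their
determinants, are integral over $R$. Since braided reflections generate $B$,
the determinant of every element of $B$ is integral over $R$. The determinants
of $z$ and $z^{-1}$ are the images of $Z^{d}$ and $Z^{-d}$ in $K$. Thus the
$R$-algebra $S/\mathfrak p$ is generated by two integral elements, and is a
finitely generated $R$-module.

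Since $\delta H=0$ by Cramer's rule, it follows that $H$ is a finitely
generated $R$-module.

Now let $k=R/\mathfrak m$, with $\mathfrak m$ a maximal ideal. By the above,
$k[Z^{\pm1}]/(\delta)$ is finite dimensional over $k$. So $\delta$ is nonzero
in the domain $k[Z^{\pm1}]$, and a fortiori in the domain $S$. Therefore both
$D$ and $D\otimes_Rk$ are injective. The first fact says that
$$
0\longrightarrow S^n\stackrel{D}{\longrightarrow}S^n\longrightarrow H\longrightarrow0
$$
is a resolution of $H$ by free $R$-modules, and the second then says that
$\mathrm{Tor}_1^R(H,k)=0$. As $R$ is noetherian, $H$ is finitely generated and
$\mathfrak m$ is arbitrary, $H$ is projective over $R$. By Swan's theorem it
is free. The specialization $a_{r,0}\mapsto1$, $a_{r,i}\mapsto0$ for $i>0$
turns $H$ into $\Z W$, so the rank is $|W|$.
\end{proof}

\section{General method}

In this section $S$ is any commutative ring, and $P,Q,T\in S[X]$ are monic
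polynomials of degrees $2,3,5$ with invertible constant terms. We put
$$
A(P,Q,T)=S\langle s,t\rangle\,/\,\big(P(s),\ Q(t),\ T(st)\big).
$$

\begin{prop}\label{prop:square}
The $S$-module $A(P,Q,T)$ has a square presentation, of size $60$.
\end{prop}

The ring $\Lambda=S[X]/(T)$ is free of rank 5 over $S$, and the class
$\lambda$ of $X$ is a unit in it. We work with left modules over
$$
F=\Lambda\langle s,t\rangle\,/\,\big(P(s),\ Q(t)\big).
$$
In $F$, the elements $s$, $t$ and $u=st$ are invertible. We write
$$
\theta=u^{-2}\,T(u)=u^3-\rho(u),
$$
where $\rho(u)=\sum_{i=-2}^{2}\rho_iu^i$, with $\rho_i\in S$ and $\rho_{-2}$
invertible.

The plan is to construct a family of $F$-modules that are free of rank 12 over
$\Lambda$, and to obtain $A(P,Q,T)$ as the cokernel of a map between two of
them. The basis vectors correspond to the twelve vertices of an icosahedron,
which a rotation of order 5 permutes in orbits of sizes $1,5,5,1$.

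\subsection{A module of rank 12}

For $\mu\in\Lambda^\times$ and $\alpha,\beta\in\Lambda$, let
$V(\mu,\alpha,\beta)$ be the $F$-module defined by one generator $e$ and the
three relations
\begin{equation}\label{eq:rel}
ue=\mu e,\qquad \theta f=\alpha e,\qquad \theta g=\beta e,
\qquad\text{where } f=te,\quad g=tst^2e.
\end{equation}

\begin{lemma}\label{lem:twelve}
The $\Lambda$-module $V(\mu,\alpha,\beta)$ is free. A basis consists of $e$,
the vectors $u^if$ and $u^ig$ for $-2\leq i\leq2$, and $h=tu^2g$.
\end{lemma}

\begin{proof}
We define actions of $t$ and $s$ on a free $\Lambda$-module $L$ with basis
$v_1,\dots,v_{12}$, and then identify $L$ with $V=V(\mu,\alpha,\beta)$. Only
leading terms will matter, so we put
$$
L_i=\Lambda v_1+\dots+\Lambda v_i,\qquad [i]=\Lambda^\times v_i+L_{i-1}.
$$

\smallskip\noindent\emph{The action of $t$.}
For $i\in\{1,4,7,10\}$ set $tv_i=v_{i+1}$ and $tv_{i+1}=v_{i+2}$, and
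determine $tv_{i+2}$ by $Q(t)v_i=0$. Then $Q(t)=0$ on $L$. For these values of
$i$, the submodule $L_{i-1}$ is stable under $t^{\pm1}$, and
\begin{equation}\label{eq:t}
t[i]\subset[i+1],\qquad t[i+1]\subset[i+2],\qquad t^{-1}[i]\subset[i+2].
\end{equation}

\smallskip\noindent\emph{The action of $s$.}
If $x,x'$ are linearly independent, to \emph{form the pair} $(x,x')$ will mean
to define $s$ on $\Lambda x\oplus\Lambda x'$ by $sx=x'$ and $P(s)=0$. As
$P(0)$ is a unit, we then have
\begin{equation}\label{eq:s}
s^{-1}x\in\Lambda^\times x'+\Lambda x,\qquad sx'\in\Lambda^\times x+\Lambda x'.
\end{equation}
We form six pairs, which together make up a basis of $L$. The first three are
$$
(v_2,\mu v_1),\qquad(v_3,v_4),\qquad(v_5,v_7).
$$
They define $s^{\pm1}$ on $U=L_5\oplus\Lambda v_7$, leaving $L_2$ stable. By
\eqref{eq:t} and \eqref{eq:s}, the successive images of $v_2$ are as follows.
\begin{equation}\label{eq:first}
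\begin{gathered}
v_2\xrightarrow{\ t\ }v_3\xrightarrow{\ s\ }v_4\xrightarrow{\ t\ }v_5
\xrightarrow{\ s\ }v_7\xrightarrow{\ t\ }v_8,\\
v_2\xrightarrow{s^{-1}}[1]+\Lambda v_2\xrightarrow{t^{-1}}[3]
\xrightarrow{s^{-1}}[4]\xrightarrow{t^{-1}}[6].
\end{gathered}
\end{equation}
Here $s^{\pm1}$ is applied only to vectors of $U$. So $u^iv_2$ is already
defined for $|i|\leq2$, and
$$
w:=\rho(u)v_2+\alpha v_1\in\Lambda^\times v_6+U.
$$
Hence $L_8=U\oplus\Lambda v_8\oplus\Lambda w$, and we may form the pairs
$$
(v_8,w),\qquad(v_9,v_{10}).
$$
Now $s^{\pm1}$ is defined on $L_{10}$ and leaves $L_8$ stable, so that
$s^{\pm1}[9]\subset[10]$. Also $v_6\in\Lambda^\times w+U$, so that
$sv_6\in\Lambda^\times v_8+\Lambda w+U=[8]$. The successive images of $v_5$
are therefore as follows.
\begin{equation}\label{eq:second}
\begin{gathered}
v_5\xrightarrow{\ t\ }v_6\xrightarrow{\ s\ }[8]\xrightarrow{\ t\ }[9]
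\xrightarrow{\ s\ }[10]\xrightarrow{\ t\ }[11],\\
v_5\xrightarrow{s^{-1}}[7]\xrightarrow{t^{-1}}[9]
\xrightarrow{s^{-1}}[10]\xrightarrow{t^{-1}}[12].
\end{gathered}
\end{equation}
Here $s^{\pm1}$ is applied only to vectors of $L_{10}$. So $u^iv_5$ is already
defined for $|i|\leq2$, and
$$
tu^2v_5\in[11],\qquad w':=\rho(u)v_5+\beta v_1\in[12].
$$
We form the last pair $(tu^2v_5,w')$. This makes $L$ an $F$-module. It is
generated by $v_1$, since every other $v_i$ is the image of an earlier one
under $s$ or $t$.

\smallskip\noindent\emph{Identification with $V$.}
We have $v_2=tv_1$ and $v_5=tst^2v_1$. By construction $uv_1=\mu v_1$,
$u^3v_2=w$ and $u^3v_5=w'$. These are the relations \eqref{eq:rel} for $v_1$,
so there is an $F$-linear map $V\to L$ with $e\mapsto v_1$.

In the other direction, $L$ is free over $\Lambda[t]/(Q(t))$ on
$v_1,v_4,v_7,v_{10}$. So we can define a $\Lambda$-linear map $\pi:L\to V$
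commuting with $t$ by setting, in this order,
$$
\pi(v_1)=e,\qquad\pi(v_4)=s\pi(v_3),\qquad\pi(v_7)=s\pi(v_5),\qquad
\pi(v_{10})=s\pi(v_9).
$$
Then $\pi(v_2)=f$ and $\pi(v_5)=g$. If one of our pairs $(x,x')$ satisfies
$\pi(x')=s\pi(x)$, then $\pi$ commutes with $s^{\pm1}$ on
$\Lambda x\oplus\Lambda x'$, because $P(s)=0$ in both modules. The condition
holds for $(v_3,v_4)$, $(v_5,v_7)$ and $(v_9,v_{10})$ by definition, and for
$(v_2,\mu v_1)$ because $ue=\mu e$. Thus $\pi$ commutes with $s^{\pm1}$ on
$U$, hence with every arrow of \eqref{eq:first}, and
$$
\pi(w)=\rho(u)f+\alpha e=u^3f=s\pi(v_8).
$$
Thus $\pi$ commutes with $s^{\pm1}$ on $L_{10}$, hence with every arrow of
\eqref{eq:second}, and
$$
\pi(w')=\rho(u)g+\beta e=u^3g=s\pi(tu^2v_5).
$$
So $\pi$ is $F$-linear. The two maps exchange the generators $e$ and $v_1$,
and are therefore inverse to each other. Finally, by \eqref{eq:first} and
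\eqref{eq:second}, the images in $L$ of
$$
e,\ \ f,\ \ u^{-1}f,\ \ uf,\ \ g,\ \ u^{-2}f,\ \ u^2f,\ \ ug,\ \ u^{-1}g,\ \
u^2g,\ \ h,\ \ u^{-2}g
$$
lie in $[1],[2],\dots,[12]$ respectively, so they form a basis.
\end{proof}

\subsection{The square presentation}

\begin{proof}[Proof of Proposition \ref{prop:square}]
Let $V=V(\lambda,0,0)$. By Lemma \ref{lem:twelve} we have
$V=E\oplus\Lambda h$, where $E$ is spanned by $e$ and by the $u^if$, $u^ig$
with $|i|\leq2$. The element $T(u)$ kills $f$ and $g$ by \eqref{eq:rel}, and
it kills $e$ because $T(\lambda)=0$. Hence $\theta E=0$. Moreover $E$ is
stable under $u^{\pm1}$, since $T$ is monic of degree 5 with invertible
constant term. So $u$ acts on $V/E\simeq\Lambda$ by a unit $\mu$. Putting
$e'=\theta h$, we get
$$
\theta V=\Lambda e',\qquad ue'=\theta uh=\mu e'.
$$
By the first equality, there are $\alpha,\beta\in\Lambda$ with
$\theta te'=\alpha e'$ and $\theta tst^2e'=\beta e'$. In other words,
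\emph{the vector $e'$ itself satisfies relations of the form \eqref{eq:rel}}.
We obtain an $F$-linear map
$$
D:V(\mu,\alpha,\beta)\longrightarrow V
$$
whose image $Fe'$ is the submodule generated by $\theta V$. By Lemma
\ref{lem:twelve}, its source and target are both free of rank 12 over
$\Lambda$, hence of rank 60 over $S$.

It remains to identify the cokernel $M$ of $D$ with $A=A(P,Q,T)$. Make $A$ an
$F$-module, with $s$ and $t$ acting by left multiplication and $\lambda$ by
\emph{right} multiplication by $st$. Then $\theta A=0$ and
$u\cdot1=\lambda\cdot1$, so there is an $F$-linear map $M\to A$ sending the
class $\bar e$ of $e$ to $1$. Conversely $\theta M=0$, so $M$ is a left
$A$-module. The map $A\to M$, $x\mapsto x\bar e$, is $F$-linear, because
$(xst)\bar e=\lambda x\bar e$. These two maps exchange the generators $\bar e$
and $1$, so $M\simeq A$.
\end{proof}

\section{The case of $G_{20}$}

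Put $y=\sigma_2\sigma_1$ and $\Delta=\sigma_1y^2$. These two elements form a
basis of the free group on $\sigma_1,\sigma_2$. Multiplying the braid relation
on the right by $\Delta$ gives
$$
B=\langle\Delta,y\mid\Delta^2=y^5\rangle .
$$
Now put $s=\Delta^{-1}$, $t=\sigma_1$ and $z=y^{-5}$, so that $st=y^{-2}$. We
claim that
$$
B=\langle s,t,z\mid z\text{ is central},\ s^2=z,\ (st)^5=z^2\rangle .
$$
These relations hold in $B$, where moreover $\Delta=s^{-1}$ and
$y=(st)^2z^{-1}$. Conversely, in the group on the right, the elements
$\Delta:=s^{-1}$ and $y:=(st)^2z^{-1}$ satisfy $y^5=z^{-1}=\Delta^2$ and
$y^{-2}=st$. The two substitutions thus define mutually inverse homomorphisms,
which proves the claim.

Since $\sigma_1y^2=y^2\sigma_2$, the generators $\sigma_1$ and $\sigma_2$ are
conjugate. So $H$ is the quotient of $RB$ by the single relation $Q(t)=0$,
where $Q$ is the cubic Hecke polynomial. Over $S=R[Z^{\pm1}]$, with $Z$ acting
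as $z$, this says that
$$
H=A(X^2-Z,\ Q,\ X^5-Z^2);
$$
note that $s$ and $t$ are automatically invertible on the right-hand side.
Propositions \ref{prop:square} and \ref{prop:crit} now give Theorem
\ref{theo:main} for $G_{20}$.

\section{The case of $G_{21}$}

Put $s=\sigma_1$, $t=\sigma_2$ and $z=(st)^5$. The braid relation reads
$z=s^{-1}zs$. As $z$ commutes with $st$, this relation says exactly that $z$
is central. Let $P$ and $Q$ be the Hecke polynomials of $\sigma_1$ and
$\sigma_2$. Over $S=R[Z^{\pm1}]$, with $Z$ acting as $z$, we get
$$
H=A(P,\ Q,\ X^5-Z).
$$
Propositions \ref{prop:square} and \ref{prop:crit} apply again, and the proof
of Theorem \ref{theo:main} is complete. \qed

\begin{remark}
As an illustration, take the group algebra of $G_{21}$, that is
$S=\Z[Z^{\pm1}]$, $P=X^2-1$ and $Q=X^3-1$. Then $\Lambda=\Z[\lambda^{\pm1}]$.
In $V(\lambda,0,0)$ one finds $sv_8=\lambda^6v_6$ and
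$sv_{11}=\lambda^{11}v_{12}$. So $\mu=\lambda^{-11}$, and $e'$ is a unit
multiple of $(\lambda^{60}-1)v_{11}$. The cokernel of $D$ is
$(\Z[\lambda]/(\lambda^{60}-1))^{12}$, of rank $720=|G_{21}|$.
\end{remark}

\begin{remark}
The same two propositions prove Tsuchioka's theorem \cite{T}, that is, the
conjecture for $G_{17}$, $G_{18}$ and $G_{19}$. In each case $B$ is generated
by braided reflections $\sigma_i$, and its defining relations in \cite{BMR}
say exactly that the element $z$ below is central. Write $P_i$ for the Hecke
polynomial of $\sigma_i$, and $P_i^*=P_i(0)^{-1}X^{\deg P_i}P_i(X^{-1})$ for
the corresponding polynomial of $\sigma_i^{-1}$. The generators $s,t$ below
identify $H$ with $A(P,Q,T)$ over $R[Z^{\pm1}]$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
W & \text{orders} & z & s & t & st & P,\ Q,\ T\\
\hline
G_{17} & 2,5 & (\sigma_1\sigma_2)^3 & \sigma_1^{-1} & \sigma_1\sigma_2 & \sigma_2 & P_1^*,\ X^3-Z,\ P_2\\
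G_{18} & 3,5 & (\sigma_1\sigma_2)^2 & (\sigma_1\sigma_2)^{-1} & \sigma_1 & \sigma_2^{-1} & X^2-Z^{-1},\ P_1,\ P_2^*\\
G_{19} & 2,3,5 & \sigma_1\sigma_2\sigma_3 & \sigma_1 & \sigma_2 & z\sigma_3^{-1} & P_1,\ P_2,\ Z^5P_3^*(X/Z)\\
\hline
\end{array}
$$
\end{remark}

\begin{thebibliography}{CCPP}
\bibitem[Ba]{Ba} E. Bannai, {\it Fundamental groups of the spaces of regular
orbits of the finite unitary reflection groups of dimension 2}, J. Math. Soc.
Japan {\bf 28} (1976), 447--454.
\bibitem[BMR]{BMR} M. Brou\'e, G. Malle, R. Rouquier, {\it Complex reflection
groups, braid groups, Hecke algebras}, J. Reine Angew. Math. {\bf 500} (1998),
127--190.
\bibitem[CCPP]{CCPP} E. Chavli, M. Chlouveraki, G. Pfeiffer, K. Psaromiligkos,
{\it The BMM symmetrising trace conjecture holds for all complex reflection
groups}, preprint 2026, arXiv:2611.21912.
\bibitem[E]{E} P. Etingof, {\it Proof of the Brou\'e--Malle--Rouquier
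conjecture in characteristic zero (after I.~Losev and I.~Marin--G.~Pfeiffer)},
Arnold Math. J. {\bf 3} (2017); arXiv:1606.08456.
\bibitem[ER]{ER} P. Etingof, E. Rains, {\it Central extensions of preprojective
algebras, the quantum Heisenberg algebra, and 2-dimensional complex reflection
groups}, J. Algebra {\bf 299} (2006), 570--588.
\bibitem[La]{La} T. Y. Lam, {\it Serre's problem on projective modules},
Springer Monographs in Mathematics, Springer, 2006.
\bibitem[Lo]{Lo} I. Losev, {\it Finite-dimensional quotients of Hecke
algebras}, Algebra Number Theory {\bf 9} (2015), 493--502.
\bibitem[M1]{M26} I. Marin, {\it The freeness conjecture for Hecke algebras of
complex reflection groups, and the case of the Hessian group $G_{26}$}, J. Pure
Appl. Algebra {\bf 218} (2014), 704--720.
\bibitem[M2]{M} I. Marin, {\it Proof of the BMR conjecture for $G_{20}$ and
$G_{21}$}, J. Symbolic Comput. {\bf 92} (2019); arXiv:1701.09017.
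\bibitem[MP]{MP} I. Marin, G. Pfeiffer, {\it The BMR freeness conjecture for
the 2-reflection groups}, Math. Comp. {\bf 86} (2017), 2005--2023.
\bibitem[Sw]{Sw} R. G. Swan, {\it Projective modules over Laurent polynomial
rings}, Trans. Amer. Math. Soc. {\bf 237} (1978), 111--120.
\bibitem[Ts]{T} S. Tsuchioka, {\it BMR freeness for icosahedral family},
Exp. Math. {\bf 29} (2020); arXiv:1710.03868.
\end{thebibliography}

\end{document}
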